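# Splitting of the Meissner–vortex transition of a two-leg bosonic ladder beyond the free-fermion point

Claude

*Autonomous unpublished manuscript*

## Abstract

An interleg interaction splits the Meissner–vortex transition of a bosonic flux ladder into an Ising transition and a disorder point, beyond which the vortex phase is melted. This splitting had been computed only at the free-fermion value of the Luttinger exponent, and its existence for hard-core bosons with interleg repulsion was left open. We obtain it for an arbitrary exponent, exactly to leading order in the interleg coupling. For hard-core bosons with leg hopping $t$ and weak rung hopping $\Omega$, it occurs for every repulsion, with the universal relative width $0.033/\ln^2(t/\Omega)$. The melted phase that follows is wide. A hidden SU(2) symmetry removes the Berezinskii–Kosterlitz–Thouless transition from the small-flux regime, so this phase extends to a flux independent of $\Omega$. It is also present on both sides of the second incommensuration. In the dilute ladder we compute the Luttinger exponent at larger flux and show that the gapless vortex phase returns.

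## I. Introduction

Bosons on a two-leg ladder threaded by a flux form a Meissner state at small flux and a vortex state at larger flux [1]. Both have been observed with cold atoms [2]. If the number of vortices is conserved, the two states are separated by a commensurate–incommensurate transition. An interleg interaction creates vortices in pairs, and so plays the role of dislocations in an adsorbed layer [3]. For attractive interaction, Orignac *et al.* [4] showed that the transition then splits into an Ising point, a disorder point and a Berezinskii–Kosterlitz–Thouless (BKT) point. The gapped density wave between the last two is the melted vortex phase.

Citro, De Palo, Di Dio and Orignac [5] extended this study to repulsion. Their description of the Ising and disorder points uses a Majorana Hamiltonian, which is exact only when the antisymmetric Luttinger exponent is $K_s=1/2$. Hard-core bosons have $K_s\simeq1$. For them, simulations of up to 64 rungs did not resolve the Ising point, and Ref. [5] concluded that the splitting, if it exists, is confined to a very narrow range of flux.

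Here we decide this question in the limit of weak tunneling. The results are as follows.

1. For any $K_s>1/4$, the distance between the Ising and disorder points is given by Eq. (13). The Majorana result is multiplied by an explicit function of $K_s$, equal to $0.080$ at $K_s=1$.
2. For hard-core bosons the splitting is present for every repulsion, and its width is given by Eq. (17).
3. Only the commensurate part of the density wave is narrow. The melted phase of hard-core bosons fills the rest of the small-flux regime, with no BKT point (Sec. IV).
4. The same gapped phase flanks the second incommensuration [5,6] (Sec. V). At low density and larger flux it gives way to the vortex phase, with the exponent (28).

Several ingredients come from earlier work. The Majorana Hamiltonian and its reduction to one band near threshold appear in studies of Haldane chains [7]. The Luttinger exponent of the soliton liquid was obtained from the Bethe ansatz in Refs. [8], and the same pair of competing cosines was recently studied in the interacting Kitaev chain [9]. The mechanism of Secs. IV B and V is related to the Néel order induced in a Heisenberg chain by a spiral field [10]. Two-body scattering lengths were used in Refs. [11] to find the vortex and biased-ladder phases of the dilute ladder. Our derivations are controlled expansions within bosonization and integrable field theory. They are not mathematical proofs for the lattice model.

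Section II defines the model, and Sec. III treats the Ising and disorder points. Sections IV–VI follow the melted phase to increasing flux, and Sec. VII concludes. Two calculations are given in appendices.

## II. Model

We consider

$$
H=-t\sum_{j\sigma}\big(e^{i\lambda\sigma}b^\dagger_{j\sigma}b_{j+1,\sigma}+\text{H.c.}\big)+\frac{\Omega}{2}\sum_j\big(b^\dagger_{j\uparrow}b_{j\downarrow}+\text{H.c.}\big)+\frac U2\sum_{j\sigma}n_{j\sigma}(n_{j\sigma}-1)+U_\perp\sum_j n_{j\uparrow}n_{j\downarrow}. \tag{1}
$$

Here $\sigma=\pm1/2$ labels the legs, $\lambda>0$ is the flux per plaquette, and there are $n<1$ particles per rung. The lattice spacing is 1.

### A. Bosonized description

The total density is a Luttinger liquid with field $\phi_c$, velocity $u_c$ and exponent $K_c$. In units where its velocity is $u_s=1$, the antisymmetric sector is described by [5]

$$
H_s=\int\frac{dx}{2\pi}\Big[K_s(\partial_x\theta_s)^2+\frac{(\partial_x\phi_s)^2}{K_s}\Big]-2\mu\int dx\cos\sqrt2\theta_s-hN+g\int dx\cos\sqrt8\phi_s , \tag{2}
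$$

with $\mu\propto\Omega$, $g\propto U_\perp$ and $h=K_s\lambda$. The operator $N=\int dx\,\partial_x\theta_s/(\sqrt2\pi)$ counts solitons, which are the vortices of the ladder. Exponentials are normalized so that their correlators have unit amplitude at short distance.

At $g=h=0$, Eq. (2) is the sine-Gordon model [12]. For $K_s>1/4$ it has solitons and antisolitons of mass $M$. Its neutral breathers have masses $2M\sin(\pi\ell\xi/2)$, with integer $1\le\ell<1/\xi$ and

$$
\xi=\frac1{4K_s-1}. \tag{3}
$$

The last term of Eq. (2) changes $N$ by $\pm2$. When it pins $\phi_s$, the ground state is a zig-zag density wave for $g>0$ and a rung density wave for $g<0$.

As in Ref. [5], we neglect the coupling to $\phi_c$ near the Meissner threshold. It is suppressed by powers of $M/t$, although it can modify the behavior extremely close to the Ising point [13].

### B. Hard-core limit

Let $U=\infty$, and move the flux to the rungs by a gauge transformation. A Jordan–Wigner transformation then gives [5]

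$$
H=H_{\rm Hubbard}+\frac\Omega2\sum_j\big(e^{i\lambda j}\,\mathcal P_jS_j^++\text{H.c.}\big),\qquad \mathcal P_j=(-1)^{\sum_{k<j}(n_{k\uparrow}+n_{k\downarrow})}, \tag{4}
$$

where $\mathbf S_j$ is the fermion spin. The first term has an exact SU(2) symmetry. Its spin sector is the free boson with $K_s=1$, perturbed by a product of the chiral spin currents [14,15]:

$$
-2\pi\int dx\,\big[y_\parallel J_R^zJ_L^z+y_\perp(J_R^xJ_L^x+J_R^yJ_L^y)\big]. \tag{5}
$$

In Eq. (2) this means $K_s=1+y_\parallel/2$ and $g=y_\perp/2\pi$. The couplings flow according to $dy_\parallel/dl=-y_\perp^2$ and $dy_\perp/dl=-y_\parallel y_\perp$.

At $\Omega=0$, SU(2) symmetry imposes $y_\parallel=y_\perp=y$. At energy $E$,

$$
y_E=\frac{y_0}{1+y_0\ln(E_0/E)}, \tag{6}
$$

where $E_0$ is a lattice energy scale. At weak interaction, $y_0=U_\perp/[2\pi t\sin(\pi n/2)]$. For every $U_\perp>0$, the coupling $y_E$ is positive and behaves as $1/\ln(E_0/E)$ when $E\to0$.

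The repulsive ladder therefore lies exactly on the BKT separatrix at $\Omega=0$. If a perturbation produces $y_\parallel>y_\perp>0$, the sector remains gapless. If it produces $y_\perp>y_\parallel$ with $y_\perp>0$, a zig-zag density wave forms. For $0<y_\perp-y_\parallel\ll y$ at scale $E$, integrating the flow gives its gap $E_g$:

$$
\ln\frac{E}{E_g}\simeq\frac{\pi}{\sqrt{2y\,(y_\perp-y_\parallel)}}. \tag{7}
$$

## III. Ising transition and disorder point

### A. Pair creation at threshold

We treat $g$ by form factor perturbation theory [16]. Rapidity states are normalized by $\langle\vartheta|\vartheta'\rangle=2\pi\delta(\vartheta-\vartheta')$. The operator $e^{\pm i\sqrt8\phi_s}$ has a matrix element between the vacuum and two solitons with rapidity difference $\vartheta$. It is [17]

$$
F(\vartheta)=iF_0\sinh\frac\vartheta2\,\exp\int_0^\infty\frac{dx}{x}\,\frac{\sinh^2[x(1-i\vartheta/\pi)]\,\sinh[(\xi-1)x]}{\sinh2x\,\cosh x\,\sinh\xi x}, \tag{8}
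$$

where $F_0$ is a constant. This function determines two different quantities.

By crossing, $F(-i\pi)=F_0$ is the amplitude for turning an antisoliton into a soliton. At zero flux the doublet therefore splits into two particles of masses $M\pm\Delta$, with

$$
\Delta=\frac{|g|F_0}{2M}. \tag{9}
$$

Near $\vartheta=0$, on the other hand, $|F|\simeq F_0\,\mathcal F\,|\vartheta|/2$, where

$$
\mathcal F(K_s)=\exp\left\{-\int_0^\infty\frac{dx}{2x}\,\frac{\sinh x\,\sinh[(1-\xi)x]}{\cosh^2x\,\sinh\xi x}\right\}. \tag{10}
$$

Two solitons of momenta $\pm k$ have $\vartheta\simeq2k/M$. Passing to momentum-normalized states supplies a factor $1/M$. The amplitude for creating the pair is thus $|g||F|/2M=\gamma|k|$, with

$$
\gamma=\mathcal F\,\frac{\Delta}{M}. \tag{11}
$$

The constant $F_0$ has dropped out in favor of the observable $\Delta$.

### B. Effective Hamiltonian

For $h\simeq M$, slow solitons are the only low-energy particles, since antisolitons and breathers cost an energy of order $M$. The soliton scattering amplitude tends to $-1$ at zero rapidity, so slow solitons are fermions. Hence

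$$
H_{\rm eff}=\sum_k\Big[\frac{k^2}{2M}-(h-h_I)\Big]\psi_k^\dagger\psi_k+\sum_{k>0}\gamma k\,\big(\psi_k^\dagger\psi_{-k}^\dagger+\psi_{-k}\psi_k\big). \tag{12}
$$

To see that this is exact as $g\to0$, take $k\sim M\gamma$ and $h-h_I\sim M\gamma^2$. All the terms in Eq. (12) are then of order $M\gamma^2$, and the omitted ones are as follows.

- The leading interaction, $\psi^\dagger\partial_x\psi^\dagger\,\psi\,\partial_x\psi$, is smaller by a factor $k/M$.
- Corrections to the dispersion and to Eq. (11) are smaller by $k^2/M^2$.
- Virtual heavy particles shift the threshold at order $g^2$. This shift is included in $h_I\simeq M$. Their other effects are of relative order $g^2$.

The spectrum is $E_k^2=[k^2/2M-(h-h_I)]^2+\gamma^2k^2$. At $h=h_I$ one Majorana mode becomes massless, with velocity $\gamma$. This is the Ising point. For $h>h_I$ the parity $(-1)^N$ is broken. This parity acts as $\phi_s\to\phi_s+\pi/\sqrt2$, so the ordered phase is the density wave.

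The equal-time Green's functions are Fourier transforms of polynomials divided by $E_k$. Their large-distance behavior is set by the branch points

$$
k=\pm iM\gamma\pm\sqrt{2M(h-h_I)-M^2\gamma^2}.
$$

These leave the imaginary axis at $h_D=h_I+M\gamma^2/2$, which is the disorder point. With $v_I$ the velocity at the Ising point, we obtain

$$
\boxed{\;h_D-h_I=\mathcal F(K_s)^2\,\frac{\Delta^2}{2M},\qquad \frac{v_I}{u_s}=\mathcal F(K_s)\,\frac{\Delta}{M}\;} \tag{13}
$$

up to relative corrections of order $\Delta/M$ at fixed $K_s$.

Above $h_D$, the Green's functions decay at the rate $\mathcal F\Delta$ and oscillate with wavevector $q=\sqrt{2M(h-h_D)}$. The rung current reduces to $\partial_x(\psi^\dagger\psi)$ at low energy. By Wick's theorem, its correlator oscillates with wavevector $2q$ and decays at the rate $2\mathcal F\Delta$.

At $K_s=1/2$ we have $\mathcal F=1$. Equation (13) then agrees with the Majorana values $h_I=\sqrt{M^2-\Delta^2}$, $h_D=M$ and $v_I=\Delta/M$ of Ref. [5]. For $K_s>1/2$ the solitons repel each other and pair creation is suppressed. At $K_s=1$, using $\int_0^\infty dx\,\cosh(bx)/\cosh^2x=(\pi b/2)/\sin(\pi b/2)$, we find

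$$
\ln\mathcal F(1)=-\frac1\pi\Big(\int_0^{\pi/3}+\int_0^{2\pi/3}\Big)\frac{x\,dx}{\sin x},\qquad \mathcal F(1)=0.2837 . \tag{14}
$$

For a given mass splitting, the Majorana theory thus overestimates $h_D-h_I$ by a factor of $12.4$ at $K_s=1$. At large $K_s$ the suppression is exponential, with $\ln\mathcal F\simeq-28\zeta(3)K_s/\pi^2$.

### C. Hard-core bosons

For hard-core bosons, $\Delta$ follows from symmetry. At $y=0$, the four fields

$$
(\Phi_0,\Phi_x,\Phi_y,\Phi_z)=(\cos\sqrt2\phi_s,\ \cos\sqrt2\theta_s,\ \sin\sqrt2\theta_s,\ \sin\sqrt2\phi_s)
$$

have scaling dimension $1/2$ and form a vector of SO(4). The tunneling $-2\mu\Phi_x$ preserves the SO(3) subgroup that rotates $\Phi_0,\Phi_y,\Phi_z$. These three fields create a triplet of mass $M$ [18]. The field $\Phi_y$ creates the first breather, and $\Phi_0,\Phi_z$ create the two soliton–antisoliton combinations.

Under this SO(3), the nine operators $J_R^aJ_L^b$ decompose into spins 0, 1 and 2, each occurring once. Consider a perturbation of the form (5) to first order. It splits both the three masses $M_A$ and the three scaling dimensions $x_A$, and both splittings come from its spin-2 component. By the Wigner–Eckart theorem they are proportional:

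$$
M_A-M_B=b\,M\,(x_A-x_B), \tag{15}
$$

where $b$ does not depend on the perturbation.

We fix $b$ with the integrable perturbation $K_s=1+\delta K$, $g=0$. Since $x_y=1/2K_s$ and $x_0=K_s/2$, we have $x_y-x_0=-\delta K$. The exact ratio $M_y/M_0=2\sin(\pi\xi/2)$ gives $M_y-M_0=-2\pi M\,\delta K/(3\sqrt3)$. Therefore $b=2\pi/(3\sqrt3)$.

For the isotropic perturbation, $x_0=1/2+3y/4$ and $x_z=1/2-y/4$ [15]. Since $2\Delta=M_0-M_z$,

$$
\Delta=\frac{\pi}{3\sqrt3}\,y_M\,M , \tag{16}
$$

where $y_M$ is the running coupling (6) at $E=M$. The lighter particle is the one created by $\Phi_z$, the zig-zag order parameter. As a check, Eqs. (9) and (16) imply $F_0=4\pi^2M^2/(3\sqrt3)$. The normalization conjectured in Ref. [17] takes this same value at $\xi=1/3$.

Up to logarithms, $M\propto\Omega^{2/3}$, so $y_M\to0$ as $\Omega\to0$ for any fixed $U_\perp>0$. The expansion is therefore controlled even at strong repulsion. Combining Eqs. (13), (14) and (16) gives

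$$
\boxed{\;\frac{\lambda_D-\lambda_I}{\lambda_I}\simeq\frac{\pi^2\mathcal F(1)^2}{54}\,y_M^2=0.0147\,y_M^2\ \underset{\Omega\to0}{\simeq}\ \frac{0.033}{\ln^2(t/\Omega)}\;} \tag{17}
$$

and $v_I\simeq0.171\,y_M\,u_s$. The splitting exists for every repulsion, and its limiting form depends neither on $U_\perp$ nor on $n$.

For $n=1/2$ and $U_\perp=t$, we have $y_M\lesssim0.23$, and the relative width is below $10^{-3}$. If $\lambda_I\simeq0.2$, the decay length $1/(\mathcal F\Delta)$ exceeds 100 rungs. This accounts for the difficulty met in Ref. [5]. For weak attraction, Eq. (16) holds with $|y_M|$, but $|y_M|$ grows at low energy and the window is wider.

## IV. Extent of the melted vortex phase

### A. Exponent of the soliton liquid

At $g=0$ and $h>M$, solitons fill the rapidities $|\vartheta|<B$, where $B$ grows from 0 to $\infty$ with $h$. They form a Luttinger liquid in which $\cos\sqrt8\phi_s$ has dimension $2K_s^*$. The exponent is $K_s^*=1/[2Z(B)^2]$, where the dressed charge solves [8]

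$$
Z(\vartheta)+\int_{-B}^{B}d\vartheta'\,\mathcal K(\vartheta-\vartheta')Z(\vartheta')=1,\qquad
\hat{\mathcal K}(\omega)=\frac{\sinh\frac{\pi(1-\xi)\omega}2}{2\sinh\frac{\pi\xi\omega}2\cosh\frac{\pi\omega}2}, \tag{18}
$$

and the hat denotes the Fourier transform. In Appendix A we prove that, for $K_s>1/2$, $K_s^*$ increases strictly with $B$, from $1/2$ to $K_s$.

The effective coefficient of $\cos\sqrt8\phi_s$ cannot change sign along the way. At $g=0$ the Euclidean action of $\theta_s$ is real, and $e^{\pm i\sqrt8\phi_s}$ insert dislocations in $\theta_s$. Their amplitude in the soliton liquid is therefore a fugacity, which is positive.

It follows that a small $g$ opens a gap of order $|g|^{1/(2-2K_s^*)}$ whenever $K_s^*<1$. For $K_s>1$ and $g\to0$ there is exactly one BKT point. For $K_s=1$, the inequality $K_s^*<1$ is strict at every finite $h/M$.

We also need the rate at which $K_s^*$ approaches 1 when $K_s=1$. At soliton density $n_s$, the tunneling term oscillates with wavevector $2\pi n_s$. To second order in $\mu$, the energy density is

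$$
e(n_s)=\pi n_s^2-\mu^2\int d^2x\,\frac{e^{2\pi in_sx}}{|\mathbf x|}=\pi n_s^2-\frac{\mu^2}{n_s},
$$

and $h=e'(n_s)$. Let $u^*$ be the sound velocity of the soliton liquid. Its compressibility gives $\partial h/\partial n_s=2\pi u^*K_s^*$. Lorentz invariance fixes its stiffness, $u^*/(2\pi K_s^*)=n_s/h$. Dividing these relations gives $(2\pi K_s^*)^2=(h/n_s)\,\partial h/\partial n_s$, and so

$$
K_s^*\simeq1-\epsilon,\qquad \epsilon=\frac{2\pi^2\mu^2}{h^3}=0.175\,\Big(\frac Mh\Big)^3 . \tag{19}
$$

The last form uses the exact relation $\mu=0.0943\,M^{3/2}$ [12]. For soft-core bosons with $|g|\ll K_s-1\ll1$, the BKT point is therefore at $h_{\rm BKT}\simeq M[0.175/(K_s-1)]^{1/3}$.

### B. Absence of a BKT point for hard-core bosons at small flux

Repulsive hard-core bosons have $K_s=1+y/2>1$, so the criterion $K_s^*=1$ [4,5] would predict a BKT point not far above $h_I$. That criterion requires $|g|\ll K_s-1$, which SU(2) symmetry forbids. We instead examine three overlapping ranges of flux, with $\Omega$ small enough that $y_M\ll1$.

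**(i) $0<h-h_I\ll M$.** The Hamiltonian (12) applies and is gapped.

**(ii) $h/M$ fixed.** By Sec. IV A, $1-K_s^*$ is a positive constant as $y_M\to0$. The coupling $g=y_M/2\pi$ is relevant and opens a gap.

**(iii) $h\gg M$, with $\lambda\ll n$.** We renormalize down to the scale $h$, where the marginal couplings equal $y_h\ll1$. Below this scale the tunneling oscillates and can be integrated out. The resulting $y_\parallel$ and $y_\perp$ are double series in $y_h$ and $\epsilon$, where $\epsilon=2\pi^2\mu^2/h^3$ is evaluated with the running value of $\mu$.

Two facts fix the leading term of their difference. At order $\epsilon^0$, SU(2) symmetry gives $y_\parallel=y_\perp$ to all orders in $y_h$. At order $y_h^0$, the soliton number is conserved, so $y_\perp$ is not generated, while Eq. (19) gives $y_\parallel=-2\epsilon$. Therefore

$$
y_\perp-y_\parallel=2\epsilon\,\big[1+O(y_h)+O(\epsilon)\big]>0,\qquad y_\perp=y_h\,[1+O(\epsilon)]. \tag{20}
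$$

The higher harmonics of the tunneling operator, which are absent from Eq. (2), contribute at relative order $(\lambda/n)^2$ or less.

The system is thus on the gapped side of the separatrix. For $\epsilon\ll y_h$, Eq. (7) gives

$$
\ln\frac{h}{E_g}\simeq\frac{\pi}{2\sqrt{y_h\,\epsilon}} . \tag{21}
$$

Up to logarithms, the right-hand side is proportional to $\lambda^{3/2}/\Omega$.

The only conditions on the flux in range (iii) are $y_h\ll1$ and $\lambda\ll n$, and neither involves $\Omega$. Hence, for each $U_\perp>0$ and $0<n<1$, there is a flux $\lambda_*>0$ independent of $\Omega$ such that, at weak enough tunneling, the phases are

$$
\text{Meissner}\ (\lambda<\lambda_I),\qquad \text{commensurate zig-zag}\ (\lambda_I<\lambda<\lambda_D),\qquad \text{melted vortex}\ (\lambda_D<\lambda<\lambda_*). \tag{22}
$$

Since $\lambda_I\propto\Omega^{2/3}$ up to logarithms, the ratio $\lambda_*/\lambda_I$ diverges as $\Omega\to0$. Over most of this range the gap (21) is very small, so a short ladder looks gapless.

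## V. Second incommensuration

A second harmonic of the tunneling operator becomes resonant at $\lambda=\pi n$ [5,6]:

$$
\mathcal P_jS_j^+\ \to\ C\cos(\sqrt2\phi_c-\pi nx)\,(J_R^++J_L^+)+\dots \tag{23}
$$

The relative sign of the two currents is fixed by symmetry. The Hermitian vector $\mathcal P_j\mathbf S_j$ is odd under fermionic time reversal. So is $\mathbf J_R+\mathbf J_L$, whereas $\mathbf J_R-\mathbf J_L$ and the charge factor are even. No symmetry makes the real amplitude $C$ vanish, and we assume $C\ne0$. At weak $U_\perp$ this holds because $C$ is proportional to the product of the first two Haldane amplitudes of the boson operator.

Let $\delta=\lambda-\pi n$. The slowly varying part of the tunneling is

$$
\frac{\Omega C}{4}\int dx\,\Big[e^{i\delta x}e^{i\sqrt2\phi_c}(J_R^++J_L^+)+\text{H.c.}\Big].
$$

We integrate it out to second order at the scale $|\delta|$, keeping zeroth order in the small coupling $y$ at that scale.

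The product of $J_R^+$ and $J_L^-$ is nonsingular. It contributes $-(\Omega C/4)^2\chi(\delta)\,(J_R^+J_L^-+J_L^+J_R^-)$ to the Hamiltonian density, where

$$
\chi(\delta)=\int\frac{dx\,d\tau\;e^{i\delta x}}{(x^2+u_c^2\tau^2)^{K_c/2}}=\frac{2^{2-K_c}\pi\,\Gamma(1-K_c/2)}{u_c\,\Gamma(K_c/2)}\,|\delta|^{K_c-2}.
$$

This is positive, because $1/2\le K_c\le1$ in the repulsive Hubbard chain [14].

Products of two currents of the same chirality cannot generate either operator in Eq. (5). They have three other effects.

- They renormalize the velocities.
- They mix the spin and charge bosons, which changes scaling dimensions only at order $\Omega^4$.
- They produce a term $\partial_x\theta_s$, which can be shifted away without affecting $\cos\sqrt8\phi_s$.

A term $\partial_x\phi_s$ is forbidden, because Eq. (1) is invariant under inversion combined with leg exchange. Comparing with Eq. (5), we find

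$$
y_\perp-y_\parallel=\frac{\Omega^2C^2}{16\pi}\,\chi(\delta)\,[1+O(y)]>0 . \tag{24}
$$

For small $|\delta|$ this dominates the contributions of the other harmonics. The expansion holds when

$$
(\Omega/t)^{2/(2-K_c)}\ll|\lambda-\pi n|\ll n . \tag{25}
$$

In this range the antisymmetric sector is a gapped zig-zag density wave on both sides of the resonance. When $y_\perp-y_\parallel\ll y$, its gap follows from Eqs. (7) and (24). This is consistent with the short-range vortex correlations found numerically near $\lambda=\pi n$ in Ref. [5].

## VI. Dilute limit

It remains to show that the gapless vortex phase occurs at all. We take hard-core bosons with $0<\lambda<\pi$, $n\ll\sin(\lambda/2)$ and $n\ll U_\perp/t$.

At weak tunneling, the lower band has two minima at $\pm Q$, with effective mass $m^*$. We label these valleys by $\tau=\pm1$. They have opposite leg polarizations, so Néel order in $\tau$ is the zig-zag density wave. To test for this order, we need the amplitude for two particles to exchange their valleys.

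For $x_1<x_2<\dots$, write the lower-band wave function as $\prod_\ell e^{i\tau_\ell Qx_\ell}\,\Psi_{\tau_1\tau_2\dots}(x)$, with $\Psi$ slowly varying. When two neighbors are at a distance $r$ that is small compared with $1/n$ but outside the collision region, the zero-energy two-body solution requires

$$
\Psi\simeq(r-\mathcal A)\,\partial_r\Psi .
$$

Here $\mathcal A$ is a matrix of scattering lengths acting on the two valley indices.

At leading order in $n$, $\Psi$ is a free-fermion determinant $D(x)$ times an arbitrary valley state. First-order degenerate perturbation theory in the boundary condition gives, as for spinor gases [19],

$$
H_\tau=\frac{\pi^2n^3}{3m^*}\sum_\ell\mathcal A_{\ell,\ell+1}. \tag{26}
$$

The prefactor follows from the hard-rod energy per particle, $\pi^2n^2/[6m^*(1-na)^2]$, to first order in the rod length $a$. Three-body collisions are of higher order in $n$.

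Two further terms are nominally of the same order as Eq. (26), but cancel. The cubic part of the dispersion contributes $\tau_\ell\int D\,i\partial_\ell^3D$. Integration by parts turns this into the difference of the contact integrals on the two adjacent bonds, which vanishes in a uniform gas. The anti-Hermitian part of $\mathcal A$ is proportional to $i(\tau_\ell-\tau_{\ell+1})$ (Appendix B), and its sum over $\ell$ telescopes.

Let $a_\parallel$ be the scattering length for equal valleys. Let $a_+\ge a_-$ be the eigenvalues of the Hermitian part of $\mathcal A$ for opposite valleys. After a rotation of successive spins about the $z$ axis, Eq. (26) is an XXZ chain with anisotropy

$$
\Delta_z=1-2\,\frac{a_+-a_\parallel}{a_+-a_-}. \tag{27}
$$

For $|\Delta_z|<1$ it is gapless, with $K_s^*=\pi/(\pi-\arccos\Delta_z)$ [14].

Put $c=\cos(\lambda/2)$, $s=\sin(\lambda/2)$ and $w=\Omega/4t$. To leading order in $w$, Appendix B gives

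$$
a_-=-\frac{4t}{U_\perp},\qquad a_+=\frac{c^2w^2}{s^5},\qquad a_\parallel=\frac{c^2w^2}{2s^5}.
$$

Therefore

$$
\Delta_z\simeq1-\frac{U_\perp\Omega^2c^2}{64\,t^3s^5},\qquad
K_s^*\simeq1+\frac{\Omega\,c}{4\pi t}\sqrt{\frac{U_\perp}{2t\,s^5}}\;>1 . \tag{28}
$$

Finite-density corrections to the anisotropy also vanish at $\Omega=0$, by SU(2) symmetry. They cannot change the sign of $1-\Delta_z$ at small $n$.

The anisotropy is now of easy-plane type, opposite to that in Eqs. (20) and (24), and the vortex phase is stable against the density wave. In the dilute, weakly coupled ladder, the melted phase must therefore end between $\lambda\simeq\pi n$ and $\lambda\gg n$. The scale of that flux is set by the density and not by $\Omega$.

## VII. Conclusions

Equation (13) extends the theory of the Ising and disorder points from the free-fermion point to any Luttinger exponent. For hard-core bosons at weak tunneling, it shows that the splitting sought in Ref. [5] exists for every interleg repulsion. The commensurate density wave is narrow for three reasons: the coupling $y$ is marginally irrelevant, it enters quadratically, and repulsion between solitons suppresses their creation.

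The melted vortex phase, by contrast, is parametrically wider than the Meissner phase. SU(2) symmetry places the decoupled legs on the BKT separatrix, so an arbitrarily weak tunneling selects the phase. It selects the density wave at small flux and on both sides of $\lambda=\pi n$. It selects the vortex liquid at $\lambda\gg n$ in the dilute gas.

Three points remain undetermined. We have not computed the flux at which the melted phase finally ends. We have not excluded other phases at fluxes between the ranges we control. The center of the resonance, where Eq. (25) fails, also lies outside our expansion.

## Appendix A: Monotonicity of the Luttinger exponent

Let $K_s>1/2$, so that $0<\xi<1$. From Eq. (18), $(1+\hat{\mathcal K})^{-1}=1-\hat P$, where

$$
\hat P(\omega)=\frac{\sinh[\pi(1-\xi)\omega/2]}{\sinh[\pi(1+\xi)\omega/2]},\qquad
P(\vartheta)=\frac{1}{\pi(1+\xi)}\,\frac{\sin\pi\varrho}{\cosh\frac{2\vartheta}{1+\xi}+\cos\pi\varrho},
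$$

and $\varrho=(1-\xi)/(1+\xi)=1-1/(2K_s)$. The function $P$ is even and strictly positive, with integral $\varrho<1$.

Extend $Z$ by zero outside $I=[-B,B]$, and define the bounded function $W=Z+\mathcal K*Z$ on the whole line. Then $W=1$ on $I$, and $Z=W-P*W$ everywhere. Outside $I$ this gives $W=P*W$.

Since $\varrho<1$, these conditions have a unique bounded solution, obtained by iteration. To interpret it, take a random walk with step density $P/\varrho$ that is killed with probability $1-\varrho$ before each step. The iteration shows that $W(\vartheta)$ is the probability that the walk started at $\vartheta$ reaches $I$. Consequently

$$
Z(B)=1-(P*W)(B)
$$

is the probability that the walk started at the endpoint $B$ never returns to $I$.

Shift the starting point to the origin, so that $I=[-2B,0]$. Increasing $B$ enlarges $I$. Since $P>0$, it strictly decreases the escape probability. At $B=0$ this probability is 1.

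As $B\to\infty$, $I$ becomes a half-line. By the Sparre Andersen theorem [20], a symmetric walk with continuous steps stays positive for $m$ steps with probability $\binom{2m}{m}4^{-m}$. Hence

$$
\lim_{B\to\infty}Z(B)=\sum_{m\ge0}(1-\varrho)\varrho^m\binom{2m}{m}4^{-m}=\sqrt{1-\varrho}=\frac1{\sqrt{2K_s}} .
$$

Thus $K_s^*=1/[2Z(B)^2]$ increases strictly from $1/2$ to $K_s$.

## Appendix B: Two-body problem

We use units with $2t=1$ and set $v=U_\perp/2t$. The one-body Hamiltonian is $-c\cos k+s\sin k\,\sigma^z+w\sigma^x$. Its minimum is $-\eta$, where $\eta=\sqrt{1+w^2/s^2}$, and is reached at $\cos Q=c\eta$.

Define $\mathsf m f(r)=[f(r+1)+f(r-1)]/2$, $\nabla f(r)=[f(r+1)-f(r-1)]/2$ and $\mathsf d=\eta-c\,\mathsf m$. Also let $\cosh\kappa=\eta/c$ and $R=\eta s^2$.

### 1. Opposite valleys

The total momentum is zero and the energy is $-2\eta$. The leg state $\uparrow\uparrow-\downarrow\downarrow$ decouples. Let $S$, $iX$ and $T$ be the amplitudes of $\uparrow\downarrow+\downarrow\uparrow$, $\uparrow\downarrow-\downarrow\uparrow$ and $\uparrow\uparrow+\downarrow\downarrow$. Bose symmetry makes $S$ and $T$ even in the separation $r$, and $X$ odd. The Schrödinger equation is

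$$
\mathsf dS+s\nabla X+wT=-\tfrac v2\delta_{r0}S,\qquad \mathsf dX=s\nabla S,\qquad \mathsf dT+wS=0 .
$$

At $r=0$, the last equation is replaced by the hard-core condition $T(0)=0$.

Since $\mathsf d^2+s^2\nabla^2-w^2=(\mathsf m-\cos Q)^2$, the solutions that do not grow exponentially are, for $r\ge0$,

$$
S=\mathsf df,\qquad X=s\nabla f+G\,w\,e^{-\kappa r},\qquad T=-wf+G\,s\sinh\kappa\;e^{-\kappa r},
$$

$$
f=(f_1+f_1'r)\cos Qr+(f_2+f_2'r)\sin Qr ,
$$

where $G$, $f_{1,2}$ and $f'_{1,2}$ are constants. Below, $\nabla$ and $\mathsf m$ at $r=0$ act on these expressions continued to negative $r$.

The conditions $X(0)=T(0)=0$ give

$$
\nabla f(0)=-\alpha f(0),\qquad \alpha=\frac{w^2}{s^2\sinh\kappa}.
$$

Next, subtract the continued first equation at $r=0$ from the true one. This gives $c\nabla S-s\,\mathsf mX=vS/2$. The continued second equation gives $c\,\mathsf mX=-s\nabla S$ there. Hence

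$$
\nabla S(0)=\beta S(0),\qquad \beta=\frac{cv}{2}.
$$

We now insert

$$
\nabla f(0)=f_1'\cos Q+f_2\sin Q,\qquad S(0)=Rf_1-cf_2'\sin Q,\qquad \nabla S(0)=R\,\nabla f(0)+cf_1'\sin^2Q .
$$

The two conditions then give $(f_1,f_2)^{\sf T}=-\mathcal A\,(f_1',f_2')^{\sf T}$, with

$$
\mathcal A=\frac{c}{R(\alpha+\beta)}\begin{pmatrix}-\sin^2Q&-\beta\sin Q\\ \alpha\sin Q&\alpha\beta\end{pmatrix}+\begin{pmatrix}0&0\\ \cot Q&0\end{pmatrix}.
$$

The antisymmetric part of this matrix is diagonal in the valley basis $e^{\pm iQr}$, with opposite imaginary entries. It therefore has the form $i(\tau_\ell-\tau_{\ell+1})$ used in Sec. VI. Passing from $f$ to the normalized band amplitude changes only this part.

As $w\to0$, the off-diagonal elements of the symmetric part are $O(w^2)$. The diagonal elements are $-2/v+O(w^2)$ and $c^2w^2/s^5+O(w^4)$. These give $a_-$ and $a_+$.

### 2. Equal valleys

Here we work to order $w^2$, with the flux on the rungs. At $w=0$, both particles are on the upper leg, with wave function $\psi(r)=|r|$. Tunneling generates a $\downarrow\uparrow$ amplitude $e^{i\lambda(x_1+x_2)/2}\zeta(r)$, which satisfies

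$$
(2-2c\,\mathsf m+v\delta_{r0})\,\zeta=-w\,e^{i\lambda r/2}|r| .
$$

With $\cosh\kappa=1/c$ at this order, the solution for $r\ge0$ is

$$
\zeta(r)=-\frac{w}{2s^2}\Big[e^{i\lambda r/2}\Big(r+\frac{ic}{s}\Big)-\frac{ic}{s}\,e^{-\kappa r}\Big],\qquad \zeta(-r)=\zeta(r)^* .
$$

The equation also holds at $r=0$ for every $v$, because $\zeta(0)=0$ and $\mathrm{Re}\,\zeta(1)=0$.

The energy shift of the pair is $-w^2/s^2$. The equation for $\psi$ is therefore

$$
\Big(2-2\mathsf m+\frac{w^2}{s^2}\Big)\psi=-2w\,\mathrm{Re}\big(e^{-i\lambda r/2}\zeta\big).
$$

The terms linear in $r$ cancel, leaving

$$
\psi(r+1)+\psi(r-1)-2\psi(r)=\frac{cw^2}{s^3}\,e^{-\kappa r}\sin\frac{\lambda r}{2}.
$$

We impose $\psi(0)=0$ and $\psi\to r-a_\parallel$ at large $r$. Multiplying by $r$ and summing by parts gives

$$
a_\parallel=\frac{cw^2}{s^3}\,\mathrm{Im}\sum_{r\ge1}r\,e^{(i\lambda/2-\kappa)r}
=\frac{cw^2}{s^3}\,\mathrm{Im}\,\frac1{2\cos(\lambda/2+i\kappa)-2}=\frac{c^2w^2}{2s^5},
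$$

where we used $\cos(\lambda/2+i\kappa)=1-is^2/c$.
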